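\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Asymptotics of the approximation exponent and leading Lyapunov exponents of Brun's algorithm using auxiliary functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The accuracy of a $d$-dimensional continued fraction algorithm is measured by its approximation exponent $\eta_d=1-\lambda_2/\lambda_1$, where $\lambda_1\ge\lambda_2\ge\cdots$ are its Lyapunov exponents. The behavior of $\eta_d$ as $d\to\infty$ is determined here for Brun's algorithm. Instead of staying near Dirichlet's value $1+1/d$, the exponent tends to zero like $\pi^4/(3\log^3d)$. More generally, any fixed number of leading Lyapunov exponents are given, up to a relative error $O(d^{-1/7})$, by the complex roots of $\Gamma(1+z)=\rho^z$, where $\rho(\log\rho+\gamma)=d$ and $\gamma$ is Euler's constant. Parts of the proof resemble the auxiliary function approach of Parker \& Goluskin (arXiv:2510.14870) for sums of Lyapunov exponents. Each root gives a nearly conserved quantity, these quantities define a cone that is invariant outside of rare events, and a permutation symmetry shows that the rare events have no lasting effect. For comparison, the approximation exponent of the Jacobi--Perron algorithm is shown to exceed $1/2$ in every dimension.
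\end{abstract}

\section{Introduction}

Multidimensional continued fraction algorithms approximate a point $x\in\R^d$ by rational vectors with a common denominator. They do so by multiplying integer matrices of size $d+1$ along an orbit of a chaotic map, so their accuracy is governed by the Lyapunov exponents (LEs) $\lambda_1\ge\cdots\ge\lambda_{d+1}$ of the matrix product. For the classical algorithms and almost every $x$, the convergents with denominator $q$ are accurate to within $q^{-\eta_d+o(1)}$, where
\begin{equation}\label{eq:eta}
\eta_d=1-\lambda_2/\lambda_1,
\end{equation}
and no larger exponent has this property \cite{Lag,HK00}. Dirichlet's theorem provides approximations with exponent $1+1/d$, and rounding provides exponent~1.

Published proofs about the size of $\eta_d$ concern low dimensions. It is known that $\eta_2>1$ for the Brun and Jacobi--Perron algorithms \cite{FIKO,BG}, and there are computer-assisted proofs that $\eta_3>1$ for the Brun and Selmer algorithms \cite{Har,BST}. It was long expected that $1<\eta_d\le1+1/d$ in every dimension \cite{Lag,Har}, so that $\eta_d\to1$. Simulations by Berth\'e, Steiner and Thuswaldner \cite{BST} indicate instead that $\eta_d$ falls below 1 at $d=10$ for both the Brun and Jacobi--Perron algorithms; see also the survey \cite{survey}. This leaves the question of how much accuracy these algorithms retain as $d\to\infty$, which the sign of $\lambda_2$ does not answer. The closest analysis in high dimension is that of Berth\'e, Lhote and Vall\'ee \cite{BLV}, who studied the partial quotients and the entropy $(d+1)\lambda_1$ of Brun's algorithm. Those quantities are integrals against an explicit invariant measure, whereas $\lambda_2$ is not known to be.

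Here we answer the question for Brun's algorithm, which repeatedly reduces the largest entry of a vector modulo the second largest. For each fixed $k\ge1$ we show that
\begin{equation}\label{eq:intro}
1-\frac{\lambda_{2k}}{\lambda_1}\;\sim\;1-\frac{\lambda_{2k+1}}{\lambda_1}\;\sim\;\frac{\pi^4k^2}{3\log^3d}\qquad\text{as }d\to\infty,
\end{equation}
and in particular $\eta_d\to0$. A similar clustering of LEs at the top of the spectrum occurs for hyperelliptic translation surfaces of large genus, where it was proved by algebro-geometric methods \cite{EKMZ}.

Parts of our approach resemble that of Parker and Goluskin \cite{PG}, who bound sums of LEs of differential equations without knowing any trajectories. They augment the state by a tangent $k$-vector, so that an LE sum becomes a time average, and they bound this average using an auxiliary function on the augmented space. They also shift the spectrum of the tangent dynamics, so that bounds on LEs follow from inequalities for a Lyapunov function. Their bounds apply to all trajectories, but we need two-sided estimates for almost all trajectories. We use an auxiliary function inequality in conditional mean. If $V_\ell$ is a bounded process adapted to $\sigma$-algebras $\mathcal F_\ell$, and
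\begin{equation}\label{eq:aux}
\Psi_\ell+\E[V_{\ell+1}\mid\mathcal F_\ell]-V_\ell\le b_\ell,
\end{equation}
then the $V$ terms telescope, so the long-time average of $\E\Psi_\ell$ is at most that of $\E b_\ell$. Since $d$ is unbounded, our auxiliary functions are constructed analytically rather than by polynomial optimization.

After its spectrum is shifted, Brun's algorithm is well approximated by a renewal equation at all but a tiny fraction of times. This does not determine the LEs by itself, because arbitrarily rare events can change them by a large amount \cite{Kif}. One must also show that tangent subspaces recover from such events. The general strategy is familiar from random matrix products \cite{Fur} and randomly perturbed maps \cite{BXY}. In our deterministic setting, recovery comes from the freedom to permute a few coordinates.

Section~\ref{sec:brun} states and proves a precise form of \eqref{eq:intro}. Section~\ref{sec:jp} shows that the Jacobi--Perron algorithm behaves differently, and section~\ref{sec:conc} lists questions that remain. Appendix~\ref{app} contains the analysis of the renewal equation.

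\section{Auxiliary functions for Brun's algorithm}\label{sec:brun}

The main result is stated in section~\ref{sec:defs}, and section~\ref{sec:typical} describes typical orbits. Sections~\ref{sec:shift} and~\ref{sec:cone} construct nearly conserved quantities and an invariant cone along such orbits. Section~\ref{sec:sym} shows that subspaces return to this cone, and section~\ref{sec:avg} completes the proof by averaging in time.

\subsection{Convergents, Lyapunov exponents and approximation exponent}\label{sec:defs}

Let $n=d+1$. Consider a positive vector $X=(X_0,\dots,X_d)$ whose largest entry is $X_0$, and a dual vector $\xi\in\R^n$. Let $*$ be the index of the second largest entry of $X$, and let $a=\lfloor X_0/X_*\rfloor$. One step of Brun's algorithm is
\begin{equation}\label{eq:step}
X_0'=X_*,\qquad X_*'=X_0-aX_*,\qquad \xi_0'=a\xi_0+\xi_*,\qquad \xi_*'=\xi_0,
\end{equation}
with all other entries unchanged. This step conserves $X\cdot\xi$, and it commutes with permutations of the indices $1,\dots,d$.

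We start from $X^{(0)}=(1,x)$ with $x\in(0,1)^d$, ignoring the null set on which ties or zeros occur. We write $x_i^{(t)}=X_i^{(t)}/X_0^{(t)}$, so that $x_0=1$ always, and $\xi^{(t)}=A_t(x)\xi^{(0)}$. The rows of the nonnegative unimodular matrix $A_t(x)$ are the convergents of $x$. Sorting the coordinates of $x^{(t)}$ gives the $d$-dimensional Gauss map, which is ergodic for an invariant probability measure equivalent to Lebesgue measure \cite{Sch,HK01}. Sorting does not affect singular values. By the Oseledets theorem, the limits below therefore exist and are constant almost everywhere.

\begin{defn}
The \emph{sum of the $j$ leading Lyapunov exponents} is
\[
M_j=\lim_{t\to\infty}\frac1t\log\|\wedge^jA_t(x)\|.
\]
The LEs are $\lambda_j=M_j-M_{j-1}$, with $M_0=0$, and the \emph{approximation exponent} is \eqref{eq:eta}.
\end{defn}

\begin{prop}[Main result]\label{thm:main}
Let $\rho>1$ solve $\rho(\log\rho+\gamma)=d$, where $\gamma$ is Euler's constant, and let $L=\log\rho$. Fix an integer $k\ge1$. The following hold for large $d$, with implied constants depending only on $k$.
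\begin{enumerate}
\item For each integer $|j|\le k$, the equation $\Gamma(1+z)=\rho^z$ has exactly one root $z_j$ with $|z_j-2\pi\ii j/L|<1/L$, and
\begin{equation}\label{eq:roots}
\Re z_j=-\frac{\pi^4j^2}{3L^3}+O(L^{-4}).
\end{equation}
\item The LEs of Brun's algorithm satisfy $\rho\lambda_1=1+O(d^{-1/7})$ and
\[
\rho\lambda_{2k}=1+\Re z_k+O(d^{-1/7}),\qquad \rho\lambda_{2k+1}=1+\Re z_k+O(d^{-1/7}).
\]
In particular,
\[
\eta_d=-\Re z_1+O(d^{-1/7})\sim\frac{\pi^4}{3\log^3d}.
\]
\end{enumerate}
\end{prop}

The first part is proved in appendix~\ref{app}. Note that $z_0=0$ and $z_{-j}=\overline{z_j}$, and that $L\sim\log n$ and $\rho\sim n/\log n$. From now on $k$ is fixed, $p=2k+1$, and $d$ is large in terms of $k$. The positive constants $c$ and $C$ depend only on $k$ and may change between occurrences. A quantity is called \emph{negligible} if it decays faster than every power of $n$. Euclidean norms are denoted by $|\cdot|$, and we set $\varepsilon=n^{-1/6}$.

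\subsection{Typical orbits}\label{sec:typical}

It is convenient to use the variables
\[
u_i=-\log x_i,\qquad s_t=-\log X_0^{(t)},\qquad g_t=1-X_0^{(t+1)}/X_0^{(t)}.
\]
We regard $s_t$ as the time elapsed after $t$ steps. To record the past of an orbit, we pair $x$ with $r\in(0,1)^d$ and let $(1,r)$ evolve projectively as $\xi$ does:
\[
r_*'=\frac1{a+r_*},\qquad r_i'=\frac{r_i}{a+r_*}\quad(i\ne*).
\]
This is the standard natural extension \cite{AN,HK01}. Let $\Prob$ be the probability measure on pairs $(x,r)$ with density proportional to $(1+r\cdot x)^{-n}$, and let $\Prob_r$ be the conditional law of $x$ given $r$.

\begin{lem}\label{lem:ext}
The measure $\Prob$ has the following properties.
\begin{enumerate}
\item It is invariant, and $r^{(t)}$ determines the first $t$ pairs $(*,a)$. Moreover, $\lambda_1=\E s_1$.
\item Let $I(R)=\int_0^\infty(1-e^{-Re^{-u}})\dd u$. The law of $x$ is obtained by drawing $R>0$ with density proportional to $e^{-R}I(R)^d$, and then drawing $u_1,\dots,u_d$ independently with density $(1-e^{-Re^{-u}})/I(R)$. Furthermore,
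\begin{equation}\label{e:tail}
\Prob(\max_iu_i>u)\le Cn^2e^{-u}.
\end{equation}
\item For every $r$, the event
\begin{equation}\label{e:E}
n\max_i r_ix_i\le4(1+r\cdot x)\log n
\end{equation}
has $\Prob_r$-probability at least $1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Each branch of $x\mapsto x'$ is onto $(0,1)^d$. The index $*$ is that of the largest entry of $r'$, and $a=\lfloor1/r_*'\rfloor$, so $(x,r)\mapsto(x',r')$ is a bijection up to null sets. Its Jacobian is $[x_*(a+r_*)]^{-n}$, while $1+r'\cdot x'=(1+r\cdot x)/[x_*(a+r_*)]$. This gives invariance. The positive vector $\xi^{(0)}=(1,r)$ grows at rate $\lambda_1$, and its largest entry is always $\xi_0$. Conservation of $X\cdot\xi$ gives $1/n\le X_0^{(t)}\xi_0^{(t)}\le n$, so $\lambda_1=\lim s_t/t=\E s_1$.

For the other parts, view $\Prob$ as a marginal of the density proportional to $R^de^{-R(1+r\cdot x)}$. Integrating over $r$ gives the stated law of $(R,x)$. Given $(x,r)$, the variable $R(1+r\cdot x)$ has the gamma distribution with shape $n$, so $\E R\le n$. Since $I(R)\ge c\min(R,1)$, we have $\Prob(u_i>u\mid R)\le C(1+R)e^{-u}$, and \eqref{e:tail} follows.

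Given $(R,r)$, each $Rr_ix_i$ is a standard exponential variable conditioned to be less than $Rr_i$. Thus, with probability at least $1/2$ given $r$, all of these variables are at most $2\log n$ and also $R(1+r\cdot x)\ge n/2$. This implies \eqref{e:E}.
\end{proof}

When $d$ is large, $R$ is close to $\rho$, and the scaled gaps $\rho g_t$ resemble independent exponential variables. We need only the following consequences.

\begin{defn}
Let $m=\lfloor\sqrt n\rfloor$. A point $x$ is \emph{good} if it satisfies two conditions.
\begin{enumerate}
\item[(G1)] All $u_i\le L^2$, and for every $u\ge0$,
\[
\Big|\#\{i\ge1:u_i\le u\}-\rho\int_0^u(1-e^{-\rho e^{-v}})\dd v\Big|\le n^{3/4}.
\]
\item[(G2)] For $0\le t<m$ one has $\rho g_t\le L^2$, and for every $y\ge0$,
\[
\Big|\frac1m\#\{0\le t<m:\rho g_t\le y\}-(1-e^{-y})\Big|\le n^{-1/5}.
\]
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:good}
The probability that $x$ is not good is negligible.
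\end{lem}

\begin{proof}
We use the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality \cite{Mas}: the empirical distribution function of $m$ independent samples is uniformly within $\delta$ of the true one, except with probability at most $2e^{-2m\delta^2}$.

The derivative $I'(R)=(1-e^{-R})/R$ is decreasing, and $I(R)=\log R+\gamma+O(e^{-R})$ for large $R$. The function $-R+d\log I(R)$ is therefore concave. Its derivative at $\rho$ is $O(e^{-\rho})$, and its second derivative is at most $-c/\rho$ on $[\rho/2,2\rho]$. Hence $|R/\rho-1|\le n^{-1/3}$ except with negligible probability. Fix such an $R$, and let $F_R$ be the distribution function of the $u_i$. Then $dF_R(u)$ is within $O(n^{2/3})$ of the integral term in (G1). Condition (G1) thus follows from DKW and \eqref{e:tail}.

The order statistics $u_{(1)}<u_{(2)}<\cdots$ can be represented by
\[
F_R(u_{(t)})=\frac{E_1+\dots+E_t}{E_1+\dots+E_n},
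\]
where the $E_t$ are independent standard exponential variables. Except with negligible probability, the denominator is $n(1+O(n^{-1/3}))$, the variables $E_1,\dots,E_m$ are at most $L^2/2$, and their empirical distribution function is within $n^{-1/5}/2$ of $1-e^{-y}$. On $[0,1]$ we have $F_R'=(\rho/d)(1+O(n^{-1/3}))$. Therefore $u_{(m)}<1$ and, with $u_{(0)}=0$,
\[
\rho(u_{(t+1)}-u_{(t)})=E_{t+1}\big(1+O(n^{-1/3})\big)\qquad(0\le t<m).
\]
By induction $s_t=u_{(t)}$ for $t\le m$, because the entries created in these steps are at most $L^2/\rho<e^{-1}$. So $\rho g_t=E_{t+1}(1+O(n^{-1/3}))$, which gives (G2).
\end{proof}

A \emph{block} consists of $N=m\lfloor\rho L^{7/2}/m\rfloor$ consecutive steps. It is called good if all $N+1$ of its points are good, which fails only with negligible probability. Throughout a good block $a=1$, since $g_t<1/2$. For any $\psi$ of bounded variation on $[0,L^2]$, integration by parts in (G2) shows that each window of $m$ consecutive steps satisfies
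\begin{equation}\label{eq:window}
\Big|\frac1m\sum_t\psi(\rho g_t)-\int_0^{L^2}\psi(y)e^{-y}\dd y\Big|\le n^{-1/5}\big(\sup|\psi|+\operatorname{Var}\psi\big),
\end{equation}
where $\operatorname{Var}$ denotes total variation. Taking $\psi(y)=y$ shows that a window lasts for time $(m/\rho)(1+O(L^2n^{-1/5}))$. The duration $\tau=s_N$ of a good block is therefore
\begin{equation}\label{eq:tau}
\tau=N/\rho+O(\varepsilon)=L^{7/2}+o(1).
\end{equation}
Other blocks contribute negligibly to $\E s_N=N\lambda_1$, by \eqref{e:tail} and the Cauchy--Schwarz inequality. Thus
\begin{equation}\label{eq:lam1}
\rho\lambda_1=1+O(\varepsilon).
\end{equation}

\subsection{Shifted spectrum and nearly conserved quantities}\label{sec:shift}

For a block that leads from $x$ to $x'$, we shift the leading LE to zero by considering $B=e^{-\tau}A_N(x)$. The auxiliary functions suited to this map are
\[
\|\xi\|_x=\sum_{i=0}^dx_i|\xi_i|,\qquad \Phi_x\xi=\Big(\sum_{i=0}^dx_i^{1+z_j}\xi_i\Big)_{|j|\le k}.
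\]
The linear map $\Phi_x$ takes values in $\mathbb V=\{v\in\mathbb C^p:v_{-j}=\overline{v_j}\}$, which is a real Euclidean space of dimension $p$. At good points, (G1) and \eqref{eq:roots} give
\begin{equation}\label{eq:norms}
e^{-L^2}|\xi|\le\|\xi\|_x\le\sqrt n\,|\xi|,\qquad |\Phi_x\xi|\le C\|\xi\|_x.
\end{equation}
The next proposition says that $\Phi_x\xi$ evolves almost diagonally, and that vectors it does not detect decay faster.

\begin{prop}\label{prop:block}
Consider a good block, and let $\Lambda=\operatorname{diag}(e^{z_j\tau})$ and $\theta=e^{\tau\Re z_k}=n^{-o(1)}$. For all $\xi\in\R^n$:
\begin{enumerate}
\item $|\Phi_{x'}B\xi-\Lambda\Phi_x\xi|\le\varepsilon\|\xi\|_x$.
\item $\|B\xi\|_{x'}\le L^5|\Phi_x\xi|+\frac{\theta}{16}\|\xi\|_x$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume $\|\xi\|_x=1$, and assign to entry $i$ the signed mass $\mu_i=X_i\xi_i$. Since $a=1$, the step \eqref{eq:step} becomes
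\begin{equation}\label{eq:mass}
\mu_0'=(1-g_t)\mu_0+\mu_*,\qquad \mu_*'=g_t\mu_0.
\end{equation}
Thus $\sum\mu_i$ is conserved, and $\sum|\mu_i|$ is nonincreasing, with final value $\|B\xi\|_{x'}$. An entry keeps its mass from the step at which it is created until it is promoted to index~0. Write $Z_t=\mu_0^{(t)}$, and let $Z(s)=Z_t$ for $s_t\le s<s_{t+1}$. Then $|Z|\le1$. The created masses have absolute sum at most $\sum g_t\le\tau$, so $\operatorname{Var}Z\le1+2\tau$.

We first claim that, uniformly for $0\le s\le\tau$,
\begin{equation}\label{eq:riemann}
\frac1\rho\sum_{t:\,s_{t+1}\le s}Z_t\,f(s_t,\rho g_t)=\int_0^sZ(v)\int_0^\infty f(v,y)e^{-y}\dd y\dd v+O(n^{-1/5+o(1)})
\end{equation}
when $f$ is either of the functions
\[
f_1(v,y)=e^{-z_jv}\big[\rho^{-z_j}y^{1+z_j}-(1+z_j)y\big],\qquad f_2(v,y)=y\,\mathbf 1\{y<\rho e^{v-s}\}.
\]
For $y\le L^2$, both functions have size $n^{o(1)}$ and variation $n^{o(1)}$ in $y$. Larger $y$ contribute negligibly to the integral. Split the sum into windows of $m$ steps. Discarding an incomplete last window and freezing $Z$ on each window changes either side by at most $(m/\rho)n^{o(1)}(1+\operatorname{Var}Z)=n^{-1/2+o(1)}$. We can also freeze $v$ on each window at a total cost of the same order. For $f_1$ this holds because $|\partial_vf_1|\le n^{o(1)}$. The function $f_2$ is monotone in $v$, so it lies between its values at the two ends of the window, whose integrals against $e^{-y}$ differ by $O(m/\rho)$. Applying \eqref{eq:window} on each window now proves \eqref{eq:riemann}.

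For the first part, let $z=z_j$. By \eqref{eq:mass}, the change in $\sum_iX_i^z\mu_i$ at step $t$ is exactly
\[
Z_te^{-zs_t}\big[g_t^{1+z}+(1-g_t)^{1+z}-1\big]=\rho^{-1}Z_tf_1(s_t,\rho g_t)+O(n^{-2+o(1)}).
\]
The equation defining $z_j$ makes the mean of $f_1$ vanish:
\[
\int_0^\infty f_1(v,y)e^{-y}\dd y=e^{-zv}(1+z)\big[\rho^{-z}\Gamma(1+z)-1\big]=0.
\]
By \eqref{eq:riemann}, the total change over the block is $O(n^{-1/5+o(1)})$. The initial and final values of $\sum_iX_i^z\mu_i$ are $(\Phi_x\xi)_j$ and $e^{-z_j\tau}(\Phi_{x'}B\xi)_j$, so the first part follows.

For the second part, note that the entry created at step $t$ has value $g_te^{-s_t}$ and mass $g_tZ_t$. It is still unpromoted at time $s$ exactly when $g_t<e^{s_t-s}$. Conservation of mass and \eqref{eq:riemann} with $f_2$ give
\[
Z(s)+\int_0^sH(s-v)Z(v)\dd v=\sum_{i\ge0:\,u_i\le s}\mu_i^{(0)}+O(n^{-1/5+o(1)}),
\]
where
\begin{equation}\label{eq:H}
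H(u)=\int_0^{\rho e^{-u}}ye^{-y}\dd y.
\end{equation}
Let $Y$ solve $Y+H*Y=1$ on $[0,\infty)$, and set $Y=0$ for negative times. The solution of $Z+H*Z=f$ is $Z=f+Y'*f$, where $Y'$ is the derivative on $(0,\infty)$. Lemma~\ref{lem:renewal} gives $|Y'|\le1$, so
\[
Z(s)=\sum_i\mu_i^{(0)}Y(s-u_i)+O(\varepsilon).
\]
Now insert the expansion of $Y$ from the same lemma, in which $\beta=\pi^4(k+\frac12)^2/(3L^3)$. Since $u_i\le L^2$ and $\varepsilon\le e^{-\beta\tau}$,
\begin{equation}\label{eq:Zend}
|Z(s)|\le C|\Phi_x\xi|+CL^2e^{-\beta\tau}\qquad\text{for }\tau-L^2-1\le s\le\tau.
\end{equation}
By (G1), every entry that is unpromoted at time $\tau$ was created during this last interval. Hence $\|B\xi\|_{x'}$ is at most $L^2+2$ times the right-hand side of \eqref{eq:Zend}. Finally, \eqref{eq:roots} and \eqref{eq:tau} give $e^{-\beta\tau}\le\theta e^{-c\sqrt L}$, which proves the second part.
\end{proof}

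\subsection{An invariant cone}\label{sec:cone}

Let $K=n^{1/50}$, and define the cone
\[
\mathcal C_x=\{\xi\in\R^n:\|\xi\|_x\le K|\Phi_x\xi|\}.
\]
Membership in this cone depends on $x$, and hence on the future of the orbit. To apply \eqref{eq:aux} we need a substitute that depends only on the past. A \emph{stage} consists of $J=\lceil L^3\rceil$ consecutive blocks, and it is good if all of them are good. Let $\Omega=\exp[(1+\Re z_k)JN/\rho]$.

\begin{defn}
The stage starting at $x$ \emph{stretches} a subspace $U\subset\R^n$ if
\[
|A_{JN}(x)\xi|\ge4^{-J}\Omega\,|\xi|\qquad\text{for all }\xi\in U.
\]
\end{defn}

\begin{lem}\label{lem:cone}
The cones have the following properties.
\begin{enumerate}
\item A good block maps $\mathcal C_x$ into $\mathcal C_{x'}$.
\item Consider a good stage from $x$ to $x''$, with matrix $A=A_{JN}(x)$. Then
\begin{equation}\label{eq:grow}
|\Phi_{x''}A\xi|\ge2^{-J-1}\Omega\,|\Phi_x\xi|\qquad\text{for all }\xi\in\mathcal C_x.
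\end{equation}
If $U\subset\mathcal C_x$, the stage stretches $U$. If the stage stretches $U$, then $AU\subset\mathcal C_{x''}$.
\end{enumerate}
\end{lem}

\begin{proof}
The smallest singular value of $\Lambda$ is $\theta$. For $\xi\in\mathcal C_x$, proposition~\ref{prop:block} gives
\[
|\Phi_{x'}B\xi|\ge(\theta-\varepsilon K)|\Phi_x\xi|\ge\frac\theta2|\Phi_x\xi|,\qquad \|B\xi\|_{x'}\le\frac{K\theta}8|\Phi_x\xi|,
\]
which proves the first part. For $\xi\notin\mathcal C_x$, the same proposition gives $\|B\xi\|_{x'}\le\frac\theta8\|\xi\|_x$.

By \eqref{eq:tau}, the product of the factors $e^\tau\theta$ over a good stage is $(1+o(1))\Omega$, so \eqref{eq:grow} follows by iteration. If $A\xi\notin\mathcal C_{x''}$, then the image of $\xi$ is outside the cone at the start of every block. In this case $\|A\xi\|_{x''}\le2\cdot8^{-J}\Omega\|\xi\|_x$. Converting these two estimates to Euclidean norms by \eqref{eq:norms} costs a factor of at most $e^{2L^2}$, which is much smaller than $2^J$. This proves the last two claims.
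\end{proof}

\subsection{Use of permutation symmetry}\label{sec:sym}

A subspace can leave the cone during a stage that is not good. To show that it returns, we first prove that every subspace is a few transpositions away from one that is stretched.

\begin{lem}\label{lem:perm}
Suppose the stage starting at $x$ is good, and let $U\subset\R^n$ have dimension $p$. There is a permutation $\pi$ of $\{1,\dots,d\}$, composed of at most $p$ transpositions, such that the point with coordinates $\tilde x_i=x_{\pi(i)}$ has the following properties.
\begin{enumerate}
\item The stage starting at $\tilde x$ stretches $U$.
\item $\tilde x_i\le C\max(x_i,1/\rho)$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e_0,\dots,e_d$ be the standard basis, and let $b_0=\lfloor L\rfloor$. Cover the indices $1,\dots,d$ by the classes
\[
I_b=\{i\ge1:b\le u_i\le b+2\}\quad(0\le b<b_0),\qquad I_{b_0}=\{i\ge1:u_i\ge b_0\}.
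\]
We use only transpositions within a class, which ensures the second part of the lemma. By (G1), every subinterval of $[0,L+2]$ of length $n^{-1/5}$ contains some $u_i$. In particular, consecutive classes intersect.

\emph{Step 1: the columns of $\Phi_x$ vary within each class.} We claim that for each $b$ and each unit vector $v\in\mathbb V$,
\begin{equation}\label{eq:osc}
\operatorname*{osc}_{i\in I_b}\langle v,\Phi_xe_i\rangle\ge L^{-C}e^{-b},
\end{equation}
where $\operatorname{osc}$ denotes the maximum minus the minimum. Here $\langle v,\Phi_xe_i\rangle=f(u_i)$, with $f(u)=\sum_j\overline{v_j}e^{-(1+z_j)u}$. Subtract any constant from $f$ and evaluate at the points $b+h/p$ for $0\le h\le p$. This gives a Vandermonde system whose $p+1$ nodes, $1$ and $e^{-(1+z_j)/p}$, are bounded and separated by $c/L$. Its coefficient vector has norm at least $e^{-b}$. So $f$ oscillates by at least $L^{-C}e^{-b}$ on these points. Moving each point to a nearby $u_i$ with $i\in I_b$ changes $f$ by $O(n^{-1/5}e^{-b})$, which proves \eqref{eq:osc}.

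\emph{Step 2: a criterion for stretching.} By \eqref{eq:osc} with $b=0$ and duality, the image under $\Phi_x$ of the unit ball of $\|\cdot\|_x$ contains a ball of radius $L^{-C}$. Lifting an orthonormal basis of $\mathbb V$ gives a $p$-dimensional subspace $S$ on which $\|\xi\|_x\le L^C|\Phi_x\xi|$. In particular, $S\subset\mathcal C_x$.

Let $F=\ker(\Phi_{x''}A)$, in the notation of lemma~\ref{lem:cone}. By \eqref{eq:grow}, $F$ meets $\mathcal C_x$ only at zero. Since $\dim F\ge n-p$, we have $\R^n=S\oplus F$. Write $\xi=\xi_S+\xi_F$ and define $W\xi=\Phi_x\xi_S$. Then $|\Phi_x\xi_F|\le\|\xi_F\|_x/K$, so
\[
\|\xi_F\|_x\le\|\xi\|_x+L^C\big(|\Phi_x\xi|+\|\xi_F\|_x/K\big).
\]
The last term can be absorbed on the left, and we find
\begin{equation}\label{eq:W}
|W\xi-\Phi_x\xi|\le L^CK^{-1}\|\xi\|_x.
\end{equation}
Consequently \eqref{eq:osc} also holds with $W$ in place of $\Phi_x$, and $\|W\|\le C\sqrt n$. Applying \eqref{eq:grow} to $\xi_S$ gives $|\Phi_{x''}A\xi|\ge2^{-J-1}\Omega|W\xi|$ for all $\xi$. Therefore the stage starting at $x$ stretches every subspace on which
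\begin{equation}\label{eq:crit}
|W\xi|\ge n^{-C}|\xi|.
\end{equation}

\emph{Step 3: vectors near $\ker W$ vary within some class.} Suppose $|\xi|=1$ and $|W\xi|\le n^{-3}$. We claim that $\operatorname{osc}_{i\ge1}\xi_i\ge n^{-3}$. If not, then $\xi$ is within $n^{-2}$, in the norm $\|\cdot\|_x$, of a vector $\zeta=c_0e_0+c_1(e_1+\dots+e_d)$ with $|c_0|+\rho|c_1|\ge1/2$. Integration by parts in (G1) gives
\[
(\Phi_x\zeta)_j=c_0+\frac{c_1\rho}{1+z_j}+O(|c_1|n^{3/4}),\qquad \|\zeta\|_x\le2(|c_0|+\rho|c_1|).
\]
Comparing $j=0$ with $j=1$ shows that $|\Phi_x\zeta|\ge cL^{-1}(|c_0|+\rho|c_1|)$. Then \eqref{eq:W} gives $|W\xi|\ge c/L$, a contradiction. Since consecutive classes intersect, $\xi$ oscillates by at least $n^{-3}/(L+1)$ on some class.

If two real functions on a finite set have oscillations $\alpha_1$ and $\alpha_2$, then at some pair of points the product of their differences is at least $\alpha_1\alpha_2/8$ in absolute value. Indeed, take a pair attaining $\alpha_1$. If the second function differs there by less than $\alpha_2/4$, then its value at some third point differs from both by at least $\alpha_2/4$. The first function's value at this point differs from one of the two by at least $\alpha_1/2$. Combining this fact with \eqref{eq:osc} for $W$, we find that for every unit $v\in\mathbb V$ there are $i,i'$ in a common class with
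\begin{equation}\label{eq:pair}
|\xi_i-\xi_{i'}|\,|\langle v,W(e_i-e_{i'})\rangle|\ge n^{-5}.
\end{equation}

\emph{Step 4: raising one singular value at a time.} Let $Q:\R^p\to\R^n$ be an isometry, and let $\sigma_1\ge\dots\ge\sigma_p$ be the singular values of $WQ$. Suppose $0\le h<p$ and $\sigma_1,\dots,\sigma_h\ge n^{-C_h}$, where $C_0=0$. We show that at most one transposition is needed to make the first $h+1$ singular values at least $n^{-C_{h+1}}$, where $C_{h+1}=pC_h+p+7$.

Nothing is needed unless $\sigma_{h+1}<n^{-C_{h+1}}$. In that case, let $v$ and $w$ be left and right unit singular vectors for $\sigma_{h+1}$, and apply \eqref{eq:pair} with $\xi=Qw$. The transposition of $i$ and $i'$ is $I-\alpha\alpha^{\mathsf T}$, where $\alpha=e_i-e_{i'}$. Applying it to $Q$ replaces $WQ$ by $WQ-(W\alpha)(Q^{\mathsf T}\alpha)^{\mathsf T}$. In the singular bases of $WQ$, the leading minor of order $h+1$ of the new matrix is
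\[
\prod_{l\le h+1}\sigma_l-\sum_{l\le h+1}(W\alpha)_l(Q^{\mathsf T}\alpha)_l\prod_{\substack{l'\le h+1\\ l'\ne l}}\sigma_{l'}.
\]
Every term contains the factor $\sigma_{h+1}$, except for the term with $l=h+1$. By \eqref{eq:pair}, the absolute value of the minor is at least
\[
n^{-5}\sigma_1\cdots\sigma_h-n^{p+1}\sigma_{h+1}\ge\tfrac12n^{-5-pC_h}.
\]
The new matrix has norm at most $n$, so its singular value of index $h+1$ is at least $n^{-C_{h+1}}$, as required.

Starting from an isometry onto $U$ and repeating $p$ times gives a permutation $\pi$ such that \eqref{eq:crit} holds on $\pi U$, where $\pi e_i=e_{\pi(i)}$. So the stage starting at $x$ stretches $\pi U$. Since $A_t(\tilde x)=\pi^{-1}A_t(x)\pi$, the stage starting at $\tilde x$ stretches $U$.
\end{proof}

These permutations change the conditional density of $x$ by only a polynomial factor. This gives a chance of recovery that is uniform in the subspace.

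\begin{prop}\label{prop:entry}
There is $\kappa=n^{-C}$ such that, for every $r$ and every $p$-dimensional subspace $U$, the stage starting at $x$ satisfies
\[
\Prob_r(\text{it stretches }U)\ge\kappa\big[1-2\Prob_r(\text{it is not good})\big].
\]
\end{prop}

\begin{proof}
Let $\mathcal G$ be the set of $x$ that satisfy \eqref{e:E} and start a good stage. By lemma~\ref{lem:ext}, $\Prob_r(\mathcal G)\ge\frac12-\Prob_r(\text{not good})$. For $x\in\mathcal G$, the point $\tilde x$ of lemma~\ref{lem:perm} differs from $x$ in at most $2p$ coordinates. Using $n/\rho\le2\log n$, we find
\[
r\cdot\tilde x-r\cdot x\le C\Big(\max_ir_ix_i+\frac1\rho\Big)\le\frac{C\log n}n(1+r\cdot x).
\]
Hence $(1+r\cdot x)^{-n}\le n^C(1+r\cdot\tilde x)^{-n}$. Partition $\mathcal G$ into at most $n^{2p}$ sets according to the permutation used. Each permutation preserves Lebesgue measure and carries its set into the event that $U$ is stretched. Therefore $\Prob_r(\mathcal G)\le n^{C+2p}\,\Prob_r(U\text{ is stretched})$.
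\end{proof}

\subsection{Time averages in the augmented system}\label{sec:avg}

We now augment the state by a $p$-dimensional subspace and apply \eqref{eq:aux}.

\begin{proof}[Proof of the second part of proposition~\ref{thm:main}]
For almost every $x$, the elements of $\wedge^j\R^n$ that grow at a rate less than $M_j$ form a proper linear subspace. Almost every $j$-plane avoids it. By Fubini's theorem, we can fix a $p$-dimensional subspace $U_0$ such that, almost surely,
\begin{equation}\label{eq:generic}
\frac1t\log\|\wedge^j(A_t|_{U_0})\|\to M_j\qquad\text{for all }j\le p.
\end{equation}
Since $\log\|A_1(x)^{\pm1}\|\le1+\max_iu_i$, the tail bound \eqref{e:tail} shows that the convergence also holds in mean.

Let $U_\ell=A_{\ell JN}U_0$, so that stage $\ell$ maps $U_{\ell-1}$ to $U_\ell$. Let $\mathcal F_\ell$ be generated by $r^{(\ell JN)}$. Set $\Psi_\ell=0$ if stage $\ell$ stretches $U_{\ell-1}$, and $\Psi_\ell=1$ otherwise. Both $U_\ell$ and $\Psi_\ell$ are $\mathcal F_\ell$-measurable. Let $\delta_\ell$ be the conditional probability, given $\mathcal F_\ell$, that stages $\ell$ and $\ell+1$ are not both good.

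When $\Psi_\ell=0$, lemma~\ref{lem:cone} gives $\E[\Psi_{\ell+1}\mid\mathcal F_\ell]\le\delta_\ell$. When $\Psi_\ell=1$, proposition~\ref{prop:entry} and invariance of $\Prob$ give $\E[\Psi_{\ell+1}\mid\mathcal F_\ell]\le1-\kappa(1-2\delta_\ell)$. In both cases the auxiliary function $V_\ell=\Psi_\ell/\kappa$ satisfies
\[
\Psi_\ell+\E[V_{\ell+1}\mid\mathcal F_\ell]-V_\ell\le2\delta_\ell/\kappa.
\]
The mean of the right-hand side is negligible by lemma~\ref{lem:good}, so the long-time average of $\E\Psi_\ell$ is negligible.

Call stage $\ell$ \emph{regular} if $\Psi_{\ell-1}=0$ and stages $\ell-1$ and $\ell$ are good. We have shown that the expected long-time fraction of irregular stages is negligible. By lemma~\ref{lem:cone}, the subspace lies in the cone at both ends of every block of a regular stage.

Give $U_\ell$ the norm $|\Phi_x\xi|$ if the current point $x$ is good and $U_\ell\subset\mathcal C_x$, and give it the Euclidean norm otherwise. These norms come from inner products. They are within a factor $e^{2L^2}$ of the Euclidean norm, so they may be used in \eqref{eq:generic}. In the coordinates $\Phi_x\xi$, proposition~\ref{prop:block} shows that each block of a regular stage acts on the subspace as
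\[
e^\tau\Lambda\big(I+O(\varepsilon K/\theta)\big)=e^\tau\Lambda\big(I+O(n^{-1/7})\big).
\]
Let $S_j=\sum_{i=1}^j(1+\Re z_{\lfloor i/2\rfloor})$. By \eqref{eq:tau}, the logarithm of the norm of the $j$th exterior power over a regular stage is at most
\[
JNS_j/\rho+O(Jn^{-1/7}).
\]
For $j=p$ this estimate is an equality. Over any stage, the same logarithm has second moment at most $n^C$, by \eqref{e:tail}. The Cauchy--Schwarz inequality shows that irregular stages contribute negligibly to its mean time average. Norms are submultiplicative and determinants are multiplicative, so \eqref{eq:generic} gives
\begin{equation}\label{eq:sums}
\rho M_{2k}\le S_{2k}+O(n^{-1/7}),\qquad \rho M_{2k+1}=S_{2k+1}+O(n^{-1/7}).
\end{equation}

We also have $\rho M_{2k-1}=S_{2k-1}+O(n^{-1/7})$. This is \eqref{eq:lam1} when $k=1$, and otherwise it is \eqref{eq:sums} with $k-1$ in place of $k$. Subtracting,
\[
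\rho\lambda_{2k}\le1+\Re z_k+O(n^{-1/7}),\qquad \rho(\lambda_{2k}+\lambda_{2k+1})=2(1+\Re z_k)+O(n^{-1/7}).
\]
Since $\lambda_{2k+1}\le\lambda_{2k}$, both LEs have the claimed value. The formula for $\eta_d$ follows from the case $k=1$ and \eqref{eq:roots}.
\end{proof}

\section{Comparison with the Jacobi--Perron algorithm}\label{sec:jp}

The Jacobi--Perron algorithm acts on positive vectors $(X_1,\dots,X_n)$ whose largest entry is $X_n$. With $a_i=\lfloor X_i/X_1\rfloor$, one step is
\[
X'=(X_2-a_2X_1,\dots,X_n-a_nX_1,X_1),\qquad \xi'=\Big(\xi_2,\dots,\xi_n,\ \xi_1+\sum_{i\ge2}a_i\xi_i\Big).
\]
The induced map on $x=(X_1,\dots,X_d)/X_n$ has an ergodic invariant probability measure equivalent to Lebesgue measure, for which the LEs are finite \cite{Lag,Sch}. Although the two algorithms perform similarly in the simulations of \cite{BST}, a simple Lyapunov function separates them as $d\to\infty$. It uses the error recurrence studied by Paley and Ursell \cite{PU}.

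\begin{prop}
Let $\omega=(1+\sqrt5)/2$. For the Jacobi--Perron algorithm in any dimension $d\ge2$, one has $\lambda_2\le\log\omega$ and $\lambda_1\ge1$. Therefore $\eta_d\ge1-\log\omega>1/2$.
\end{prop}

\begin{proof}
Write $\xi^{(t)}=(y_{t+1},\dots,y_{t+n})$. If $X\cdot\xi=0$ initially, then this remains true, and
\[
y_{t+n}=-\sum_{i=1}^dx_i^{(t)}y_{t+i},\qquad 0<x_i^{(t)}<1.
\]
Let $S_+$ and $S_-$ be the sums of the positive and negative parts of all terms up to a given index, which is at least $d$. The next term lies in $[-S_+,S_-]$. Define $V=\max(\omega S_++S_-,\,S_++\omega S_-)$. If the next term is positive, the next value of $V$ is at most
\[
\omega(S_++S_-)+S_-=\omega(S_++\omega S_-)\le\omega V.
\]
The negative case is symmetric. Thus all vectors in a hyperplane grow at rate at most $\log\omega$, which gives $\lambda_2\le\log\omega$.

As in lemma~\ref{lem:ext}, $\lambda_1$ is the decay rate of the largest entry of $X$. Here this is the time average of $\log(1/x_1^{(t)})$. Let $x^{(0)}$ be uniformly distributed. The inverse branches of the map are
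\[
x\mapsto\frac{(1,\ a_2+x_1,\ \dots,\ a_d+x_{d-1})}{a_n+x_d}.
\]
Set $x_n=1$. Under an inverse branch, a condition $x_i<x_j$ with $i<j\le n$ becomes always true, always false, or the condition $x_{i-1}<x_{j-1}$. By induction, the density of $x^{(t)}$ is a sum of terms $(q_1x_1+\dots+q_nx_n)^{-n}$ with all $q_i\ge0$, each restricted by conditions $x_i<x_j$ with $i<j$. Every such term is nonincreasing in $x_1$. So $x_1^{(t)}$ is stochastically no larger than a uniform variable, and
\[
\E\min\{b,\log(1/x_1^{(t)})\}\ge1-e^{-b}\qquad\text{for all }b>0.
\]
The ergodic theorem and bounded convergence give $\lambda_1\ge1-e^{-b}$, and we let $b\to\infty$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have determined the top of the Lyapunov spectrum of Brun's algorithm in high dimension, and with it the rate at which the approximation exponent vanishes. The mechanism is visible in \eqref{eq:mass}. Mass that leaves the largest entry returns after a delay of about $\log\rho$, and the duration of each such cycle has bounded variance. Different phases of the cycle therefore mix slowly, and they support many vectors that grow almost as fast as the denominators. The auxiliary functions $\Phi_x$ detect these phases, and the function $V$ extends their effect from long finite times to infinite time.

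Our result for Brun's algorithm is asymptotic. We have not computed how large $d$ must be, and the proof says nothing about the transition observed near $d=10$. For the Jacobi--Perron algorithm we have given only a lower bound, so the limit of $\eta_d$ remains to be found. For Selmer's algorithm, a formal calculation with the same functions $\sum_iX_i^{1+z}\xi_i$ suggests that $\eta_d\sim4\pi^2/(d^2\log2)$. We have not proved this, and doing so would require replacements for the second part of proposition~\ref{prop:block} and for lemma~\ref{lem:perm}.

\appendix
\section{Roots and asymptotics for the renewal equation}\label{app}

This appendix proves the first part of proposition~\ref{thm:main} and the expansion used in section~\ref{sec:shift}. The method is the usual contour shift of renewal theory, with estimates that are uniform in $\rho$. Let
\[
D(z)=\rho^{-z}\Gamma(1+z),\qquad \beta=\frac{\pi^4(k+\frac12)^2}{3L^3}.
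\]

\begin{lem}\label{lem:roots}
The first part of proposition~\ref{thm:main} holds. Moreover, in the strip $-\beta\le\Re z\le1/L$,
\begin{equation}\label{eq:Dlower}
|1-D(z)|\ge c\min\Big\{L^{-2},\ L\min_{|j|\le k}|z-z_j|\Big\}.
\end{equation}
\end{lem}

\begin{proof}
On any disk $|z|\le C/L$,
\[
-\log D(z)=(L+\gamma)z-\frac{\pi^2}{12}z^2+O(|z|^3).
\]
This function has derivative $L+O(1)$, so it is injective and scales distances by $L+O(1)$. By Rouch\'e's theorem, for each fixed $j$ it takes the value $2\pi\ii j$ at a point $z_j=2\pi\ii j/L+O(L^{-2})$. These points are the only solutions of $D=1$ in the disk. Taking real parts gives \eqref{eq:roots}, and the scaling of distances gives $|1-D(z)|\ge cL\min_j|z-z_j|$. Roots with $|j|>k$ lie at least $cL^{-3}$ to the left of the strip. This proves \eqref{eq:Dlower} for $|z|\le C/L$.

For $z=\alpha+\ii y$ in the strip, the product formula for $\Gamma$ gives
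\[
|D(z)|=D(\alpha)\prod_{l\ge1}\Big(1+\frac{y^2}{(l+\alpha)^2}\Big)^{-1/2}\le\frac{1+O(L^{-2})}{\sqrt{1+y^2/4}}.
\]
This is at most $1-L^{-2}$ when $|y|\ge C/L$ and $C$ is large enough, which covers the rest of the strip.
\end{proof}

\begin{lem}\label{lem:renewal}
Let $Y+H*Y=1$ on $[0,\infty)$, with $H$ given by \eqref{eq:H}. Then $0\le Y\le1$ and $|Y'|\le1$. Furthermore, there are constants $|c_j|\le1$ such that
\[
Y(s)=\sum_{|j|\le k}c_je^{z_js}+O(L^2e^{-\beta s})\qquad\text{for }0\le s\le L^4.
\]
\end{lem}

\begin{proof}
Differentiating gives $Y'=-H(0)Y+(-H')*Y$, with $Y(0)=1$. The kernel $-H'$ is nonnegative and has integral $H(0)\le1$. So $Y\ge0$, and then $Y=1-H*Y\le1$ and $|Y'|\le1$.

The Laplace transform of $Y$ is $1/\chi(z)$, where
\[
\chi(z)=z+H(0)-\rho^{-z}\int_0^\rho y^{1+z}e^{-y}\dd y=(1+z)\big(1-D(z)\big)+O(e^{-\rho/2})
\]
uniformly in the strip of lemma~\ref{lem:roots}. By \eqref{eq:Dlower} and Rouch\'e's theorem, $\chi$ has one simple zero within $e^{-\rho/3}$ of each $z_j$ with $|j|\le k$, and it has no other zeros in the strip. Integrating over circles of this radius shows that the residues $c_j$ of $1/\chi$ are $O(1/L)$.

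The function $1+z-\chi(z)$ is bounded in the strip. The Laplace transform of $Y(s)-e^{-s}$ is
\[
\frac{1+z-\chi(z)}{(1+z)\chi(z)},
\]
which is $O(L^2|1+z|^{-2})$ on both edges of the strip and at large $|z|$ within it, by \eqref{eq:Dlower}. Moving the inversion contour from $\Re z=1/L$ to $\Re z=-\beta$ expresses $Y(s)-e^{-s}$ as a sum of residues plus $O(L^2e^{-\beta s})$. For $s\le L^4$, this error also absorbs $e^{-s}$ and the cost of replacing the zeros of $\chi$ by the $z_j$.
\end{proof}

\end{document}
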